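\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Prescribed Gauss curvature]{Existence of closed convex hypersurfaces with prescribed Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yau's Problem 59 asks which functions of position are the curvature of a closed surface. For the Gauss curvature, solutions were obtained by Oliker, Delano\"e, Tso and Wang using barriers or energy conditions. We show that every positive smooth function on $\R^n$ with a positive finite limit at infinity is the Gauss curvature of a closed convex hypersurface. The same holds for functions that grow regularly, or decay regularly and more slowly than $|x|^{1-n}$. A periodic function admits at least $n+1$ geometrically distinct solutions.
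\end{abstract}

\maketitle

\section{Introduction}

We work in $\R^n$, $n\ge2$, with unit sphere $\Sn$. By a convex body we mean a compact convex set $K$ that has interior points; the origin may lie anywhere. We write $h_K$ for its support function, $|K|$ for its volume, and $\nu_K$ for its outer unit normal, which exists almost everywhere on $\partial K$.

A continuous function $F:\R^n\to(0,\infty)$ determines the weighted volume and the weighted surface area measure
\[
V_F(K)=\int_KF\,dx,\qquad S_{F,K}(\omega)=\int_{\nu_K^{-1}(\omega)}F\,d\Hn\quad(\omega\subset\Sn).
\]
For $F\equiv1$ the latter is the surface area measure $S_K$. When $\partial K$ is smooth and uniformly convex, the density of $S_{F,K}$ at $u\in\Sn$ is
\begin{equation}\label{1.1}
F(\nabla h_K+h_Ku)\det(\nabla^2h_K+h_KI).
\end{equation}
The determinant is the reciprocal of the Gauss curvature. So \eqref{1.1} equals $1$ exactly when $\partial K$ has Gauss curvature $F(x)$ at each of its points $x$.

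Problem 59 in Yau's list \cite{Yau} asks for reasonable conditions under which a function on $\R^3$ is the mean curvature, or the Gauss curvature, of a closed surface. We treat the Gauss curvature, in every dimension.

\medskip
\noindent{\bf The prescribed Gauss curvature problem.} For which positive functions $F$ on $\R^n$ is there a closed convex hypersurface whose Gauss curvature at each of its points $x$ equals $F(x)$?
\medskip

This is the case $d\mu=du$ of the equation
\begin{equation}\label{1.2}
S_{F,K}=\mu.
\end{equation}
We call a finite Borel measure $\mu$ on $\Sn$ a \emph{Minkowski measure} if it is not concentrated on a great subsphere and $\int u\,d\mu(u)=0$. By Minkowski's theorem, these are the measures for which \eqref{1.2} is solvable when $F$ is constant. For general weights, \eqref{1.2} has been studied in \cite{Liv,HXZ,KL}.

The classical existence result, due to Oliker \cite{Oli} and Delano\"e \cite{Del}, uses two spheres as barriers.

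\begin{thmA}[\cite{Oli,Del}]
Let $F$ be smooth and positive, and let $0<R_1<R_2$. If $F(x)>|x|^{1-n}$ for $|x|=R_1$ and $F(x)<|x|^{1-n}$ for $|x|=R_2$, then $F$ is the Gauss curvature of a closed convex hypersurface.
\end{thmA}

The hypothesis excludes all functions that are close to a constant. Tso \cite{Tso} introduced a variational approach and found stable solutions, and Wang \cite{Wang} found unstable ones by the mountain pass lemma. A mountain pass detects only the cheapest position of the hypersurface. This position lies at infinity if, for instance, $F$ stays below its limit or tends to $+\infty$.

Our first result needs no barrier, no symmetry, and no comparison between $F$ and its limit.

\begin{theorem}\label{T1}
Let $\Lambda\subset\R^n$ be a discrete subgroup of rank $k\in\{0,\dots,n\}$, and let $F$ be positive, continuous and $\Lambda$-periodic. If $k<n$, assume that $F(x)\to L\in(0,\infty)$ as $\dist(x,\spn\Lambda)\to\infty$. Then for every Minkowski measure $\mu$, equation \eqref{1.2} has at least $k+1$ solutions, no two of which differ by a translation in $\Lambda$.
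\end{theorem}

The case $k=0$ covers every $F$ with a positive finite limit at infinity. For $k=n=2$ and $d\mu=du$ one recovers the theorem of Arnold and Kozlov on three closed orbits of a nonvanishing magnetic field on a flat torus; see \cite{Arn,Gin}. Its proof rests on the Conley--Zehnder theorem \cite{CZ} for an area-preserving return map, and hypersurfaces have no such map. To our knowledge, Theorem \ref{T1} is new for all $n\ge3$.

Equation \eqref{1.2} also appears in the work of Feng, Liu and Xu on the Gaussian weight, which builds on that of Huang, Xi and Zhao \cite{HXZ}.

\begin{thmB}[\cite{FLX}]
Let $F(x)=(2\pi)^{-n/2}e^{-|x|^2/2}$. If $\mu$ has total mass less than $1/\sqrt{2\pi}$ and is concentrated on no closed hemisphere, then \eqref{1.2} has a solution with $V_F(K)>1/2$.
\end{thmB}

In \cite{FLX} the linear functional $\int h_K\,d\mu$ is played against the weighted volume. A flow that fixes the first and increases the second solves the equation up to a constant factor. To avoid that factor, a degree argument is used, in which an isoperimetric inequality provides a wall. We keep the two functionals and use them in a min-max argument, whose linking step has its own wall and degree.

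The new difficulty is that the Gaussian wall also holds the body in place, whereas our weights allow it to drift to infinity. We take the wall from Minkowski's inequality and let the degree act on the $n$ translation parameters as well as on the size. A drifting body becomes a copy of the solution of the classical Minkowski problem, so compactness fails at only one energy level. That level can be crossed by pinning the centre of the body.

Our second result treats the remaining limits at infinity.

\begin{theorem}\label{T2}
Let $F\in C^1(\R^n)$ be positive, with $F(x)\to L\in\{0,\infty\}$ as $|x|\to\infty$. Assume that
\begin{equation}\label{1.3}
\sup_{x}\frac{|x|\,|DF(x)|}{F(x)}<\infty,\qquad \lim_{|x|\to\infty}|x|^{n-1}F(x)=\infty .
\end{equation}
Then \eqref{1.2} has a solution for every Minkowski measure $\mu$.
\end{theorem}

The case $L=0$ is a mountain pass statement, close to \cite{Wang}. The case $L=\infty$ is not, and it includes every positive polynomial whose leading form is positive away from the origin. The two theorems give the following answer to Yau's question.

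\begin{corollary}\label{C1}
A smooth function $F$ as in Theorem \ref{T1} or Theorem \ref{T2} is the Gauss curvature of a smooth, closed, uniformly convex hypersurface. In the setting of Theorem \ref{T1} there are at least $k+1$ such hypersurfaces modulo $\Lambda$.
\end{corollary}

Proposition \ref{P1} shows that the limit in Theorem \ref{T1} cannot be dropped and that the decay rate in Theorem \ref{T2} is sharp. We do not characterize all solvable $F$, and we do not address the mean curvature.

Several other ideas are borrowed. The counting argument is an elementary form of the Lusternik--Schnirelmann cup-length estimate, as used in \cite{CZ}. Linking by means of a centre of mass is in the spirit of Bahri and Li \cite{BL}, and Guang, Li and Wang \cite{GLW} used a topological min-max argument for the related problem in the sphere. The descent flow for a weakly continuous derivative follows Ghoussoub and Preiss \cite{GP}.

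Section 2 sets up the functional and the wall. Section 3 constructs the flow, analyses the loss of compactness, and proves Theorem \ref{T1}. Section 4 contains the proofs of Theorem \ref{T2} and Corollary \ref{C1}, and the examples.

\section{Preliminaries}

\subsection{Convex bodies and weighted surface area measure}
The facts in the next two paragraphs are standard; see \cite{Sch}. Write $K|e^\perp$ for the projection of $K$ along $e\in\Sn$. Then
\begin{equation}\label{2.1}
\Hn(K|e^\perp)=\int\langle u,e\rangle_+\,dS_K,\qquad |K|\le C_n\Hn(\partial K)^{\frac n{n-1}}.
\end{equation}
If $K$ contains a segment of length $\ell$ parallel to $e$, Steiner symmetrization gives
\begin{equation}\label{2.2}
|K|\ge\frac\ell n\,\Hn(K|e^\perp).
\end{equation}
The measure $S_{F,K}$ depends weakly continuously on the convex body $K$, because the support measures do.

Let $X=C(\Sn)$ with the maximum norm. For $h\in X$ of any sign, the Wulff shape
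\[
[h]=\{x:\langle x,u\rangle\le h(u)\text{ for all }u\in\Sn\}
\]
is a compact convex set, possibly empty, inside the centred ball of radius $\|h\|_\infty$. We have $[\tilde h]\subset[h+\|\tilde h-h\|_\infty]$, and $[h+t]$ decreases to $[h]$ as $t\downarrow0$. If $[h]$ is a convex body, then $[\tilde h]\to[h]$ as $\tilde h\to h$.

The next lemma is known in several forms \cite{HLYZ,Liv,HXZ,KL}.

\begin{lemma}\label{L21}
Let $h,v\in X$ and suppose that $K=[h]$ is a convex body. Then $h=h_K$ almost everywhere with respect to $S_{F,K}$, and
\[
\frac d{dt}\Big|_{t=0}V_F([h+tv])=\int v\,dS_{F,K}.
\]
\end{lemma}

\begin{proof}
Translating $K$ and $F$, we may assume that the origin is interior to $K$. The radial function $\rho_t$ of $[h+tv]$ satisfies
\[
\frac1{\rho_t(\xi)}=\max_{u\in\Sn}\frac{\langle\xi,u\rangle}{h(u)+tv(u)},
\]
so it is uniformly Lipschitz in $t$ near $0$. At $t=0$, any maximizer $u$ is an outer normal at $\rho_0(\xi)\xi$ and satisfies $h(u)=h_K(u)$. For almost every $\xi$ there is only one such normal $\nu$. This gives the first claim, and also $\partial_t\rho_t(\xi)|_{t=0}=v(\nu)/\langle\xi,\nu\rangle$. Now differentiate $V_F$ in polar coordinates and use $d\Hn=\rho_0^{n-1}\langle\xi,\nu\rangle^{-1}d\xi$ on $\partial K$.
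\end{proof}

\subsection{The functional and the wall}
From now on $\mu$ is a fixed Minkowski measure of total mass $|\mu|$. Put
\[
\|v\|_1=\frac1{|\mu|}\int|v|\,d\mu,\qquad \kappa=\min_{e\in\Sn}\int\langle u,e\rangle_+\,d\mu>0 .
\]
Let $\sigma_h=S_{F,[h]}$ if $[h]$ is a convex body, and $\sigma_h=0$ otherwise. Define
\[
J(h)=\int h\,d\mu-V_F([h]),\qquad J'(h)v=\int v\,d\mu-\int v\,d\sigma_h .
\]

\begin{lemma}\label{L22}
The functional $J$ is locally Lipschitz on $X$. Along any $C^1$ curve $h(t)$ we have $\frac d{dt}J(h(t))=J'(h(t))\dot h(t)$ for almost every $t$.
\end{lemma}

\begin{proof}
The function $t\mapsto V_F([h+t])$ is continuous. It vanishes up to some value of $t$. Beyond that value its derivative is the mass of $\sigma_{h+t}$, which is bounded as long as $\|h+t\|_\infty$ is bounded. Since $[\tilde h]\subset[h+\|\tilde h-h\|_\infty]$, the Lipschitz property follows.

Where $V_F([h(t)])>0$, the formula follows from Lemma \ref{L21} and the Lipschitz property. On its zero set, the nonnegative Lipschitz function $V_F([h(t)])$ has derivative zero almost everywhere.
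\end{proof}

By Minkowski's theorem there is a convex body $M$ with $S_M=\mu$, unique up to translation. The matrix $\Sigma=\int u\otimes u\,d\mu$ is invertible. We define the \emph{size} and the \emph{centre} of $h\in X$ by
\[
r(h)=\frac1{n|M|}\int h\,d\mu,\qquad s(h)=\Sigma^{-1}\int h(u)\,u\,d\mu(u).
\]
Both are linear, and $|s(v)|\le C_0\|v\|_1$ for a constant $C_0>0$. Adding $\langle z,\cdot\rangle$ to $h$ translates $[h]$ and $s(h)$ by $z$ and leaves $r(h)$ unchanged. Translate $M$ so that $s(h_M)=0$, and set
\[
\iota(r,z)=rh_M+\langle z,\cdot\rangle\qquad(r\ge0,\ z\in\R^n).
\]
This function has size $r$ and centre $z$, and
\begin{equation}\label{2.3}
J(\iota(r,z))=n|M|r-V_F(rM+z).
\end{equation}

\begin{lemma}\label{L23}
There are $r_0,a>0$ such that $J(h)\ge a$ whenever $r(h)=r_0$ and $s(h)=0$. If $F$ is bounded, the condition $s(h)=0$ can be omitted.
\end{lemma}

\begin{proof}
Let $r=r(h)\in(0,1]$. If $[h]$ is empty, then $J(h)=n|M|r$. Otherwise, since $h\ge h_{[h]}$, Minkowski's first inequality gives $|[h]|\le r^n|M|$. For $x\in[h]$ the function $h-\langle x,\cdot\rangle$ is nonnegative, so
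\[
|s(h)-x|\le C_0\|h-\langle x,\cdot\rangle\|_1=C_0n|M|r/|\mu| .
\]
Thus, under either hypothesis, $F\le C$ on $[h]$ with $C$ independent of $h$. Hence $J(h)\ge|M|(nr-Cr^n)$, and any small $r_0$ will do.
\end{proof}

\section{Bounded data}

\subsection{Descent flow}
In this subsection $F$ is any positive continuous function. For $\eps>0$, we call $h\in X$ \emph{$\eps$-regular} if there are $v\in X$ with $\|v\|_1\le1$ and an open neighbourhood $U$ of $h$ such that
\begin{equation}\label{3.1}
\|v\|_\infty\le1+2\|\tilde h\|_\infty\quad\text{and}\quad J'(\tilde h)v\le-\eps\qquad\text{for all }\tilde h\in U .
\end{equation}
A sequence $(h_j)$ is \emph{critical} if there are $\eps_j\to0$ such that $h_j$ is not $\eps_j$-regular. The two norms have different roles: the first controls the motion of the centre, and the second prevents blow-up of the flow.

\begin{lemma}\label{L31}
Let $A\subset\{J>0\}$ be a closed set that contains no critical sequence. Then there are $\eps>0$ and a continuous flow $\eta_t:X\to X$, $t\ge0$, such that:
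\begin{enumerate}
\item[(i)] $\eta_th=h$ if $J(h)\le0$;
\item[(ii)] $J(\eta_th)$ is nonincreasing in $t$, and $J(\eta_Th)\le J(h)-\eps T$ if $\eta_th\in A$ for all $t\in[0,T]$;
\item[(iii)] $|s(\eta_th)-s(h)|\le C_0t$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is $\eps>0$ such that every point of $A$ is $\eps$-regular. Cover $A$ by sets $U\subset\{J>0\}$ as in \eqref{3.1}, each with its vector $v$. Add the open set $X\setminus A$ with the vector $0$. A locally finite, locally Lipschitz partition of unity combines these vectors into a locally Lipschitz field $Y$ with
\[
\|Y(h)\|_1\le1,\qquad\|Y(h)\|_\infty\le1+2\|h\|_\infty,\qquad J'(h)Y(h)\le0 .
\]
Moreover $J'(h)Y(h)\le-\eps$ on $A$, and $Y=0$ on $\{J\le0\}$. By the linear growth bound, the flow of $Y$ exists for all time. Properties (i)--(iii) follow from Lemma \ref{L22} and $|s(Y)|\le C_0$.
\end{proof}

\begin{lemma}\label{L32}
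Let $(h_j)$ be a critical sequence. Then $K_j=[h_j]$ is a convex body for large $j$, the measures $S_{F,K_j}$ converge to $\mu$ in total variation, and $\|h_j-h_{K_j}\|_1\to0$. In particular,
\[
J(h_j)-J(h_{K_j})\to0,\qquad s(h_j)-s(h_{K_j})\to0 .
\]
\end{lemma}

\begin{proof}
Suppose that $[h]$ has no interior points. Choose $e\in\Sn$ with $\Hn([h]|e^\perp)=0$, and let $v=-\langle\cdot,e\rangle_+$. If $\|\tilde h-h\|_\infty<t\le1$, then \eqref{2.1} gives
\[
J'(\tilde h)v\le-\kappa+C\,\Hn([h+t]|e^\perp).
\]
The last term tends to $0$ with $t$, so $h$ is $\kappa/2$-regular. Therefore $K_j$ is a convex body for large $j$.

For such $j$, the map $\tilde h\mapsto J'(\tilde h)v$ is continuous at $h_j$ for each $v\in X$. Since $h_j$ is not $\eps_j$-regular, it follows that
\begin{equation}\label{3.2}
J'(h_j)v\ge-\eps_j\quad\text{if }\|v\|_1\le1\text{ and }\|v\|_\infty\le\max\{1,2\|h_j\|_\infty\}.
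\end{equation}
Taking all $v$ with $\|v\|_\infty\le1$ gives the convergence in total variation.

Next let $w=h_j-h_{K_j}$. Then $0\le w\le2\|h_j\|_\infty$, and $\int w\,dS_{F,K_j}=0$ by Lemma \ref{L21}. With $v=-w/\max\{1,\|w\|_1\}$, inequality \eqref{3.2} reads $|\mu|\min\{1,\|w\|_1\}\le\eps_j$. Hence $\|w\|_1\to0$.
\end{proof}

For the bodies $K_j$ of Lemma \ref{L32} and large $j$, we thus have
\begin{equation}\label{3.3}
S_{F,K_j}(\Sn)\le2|\mu|,\qquad\int\langle u,e\rangle_+\,dS_{F,K_j}\ge\frac\kappa2\quad\text{for all }e\in\Sn .
\end{equation}

\subsection{A priori estimates}
The following lemma also holds for any positive continuous $F$.

\begin{lemma}\label{L33}
Let $K_j$ be as in Lemma \ref{L32}, and let $p_j\in K_j$. Suppose that $C^{-1}\lambda_j\le F\le C\lambda_j$ on $K_j$ for some numbers $\lambda_j>0$ and a constant $C$. Then the bodies $\tilde K_j=\lambda_j^{1/(n-1)}(K_j-p_j)$ are uniformly bounded, and each of their subsequential limits is a convex body. If in addition $\sup_{K_j}|F/\lambda_j-1|\to0$, then
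\[
\lambda_j^{1/(n-1)}J(h_{K_j})\to(n-1)|M| .
\]
\end{lemma}

\begin{proof}
The measure $S_{\tilde K_j}=\lambda_jS_{K_j}$ lies between $C^{-1}S_{F,K_j}$ and $CS_{F,K_j}$. By \eqref{3.3} and \eqref{2.1}, the volume of $\tilde K_j$ is bounded above, and all its projections have measure at least $\kappa/(2C)$. Applying \eqref{2.2} to a diameter bounds the diameter, and $\tilde K_j$ contains the origin. Every limit has all projections of positive measure, so it lies in no hyperplane.

Under the additional assumption, $S_{\tilde K_j}\to\mu$. So every limit is a translate of $M$, and
\[
\lambda_j^{1/(n-1)}J(h_{K_j})=\int h_{\tilde K_j}\,d\mu-(1+o(1))|\tilde K_j|\to n|M|-|M| .\qedhere
\]
\end{proof}

For the rest of this section, $F$ is as in Theorem \ref{T1}. Then $F$ lies between two positive constants, and $J$ is invariant under translations in $\Lambda$. If $k<n$, put
\[
c_0=(n-1)|M|L^{-1/(n-1)} .
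\]

\begin{lemma}\label{L34}
Every critical sequence has a subsequence along which one of the following holds.
\begin{enumerate}
\item[(a)] There is a solution $K$ of \eqref{1.2} such that $J(h_j)\to J(h_K)$ and $s(h_j)\to s(h_K)$ in $\R^n/\Lambda$.
\item[(b)] We have $k<n$, $J(h_j)\to c_0$ and $\dist(s(h_j),\spn\Lambda)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $p_j\in K_j$. By Lemma \ref{L33} with $\lambda_j=1$, we may assume that $K_j-p_j$ converges to a convex body. In particular $s(h_{K_j})-p_j$ is bounded.

If $\dist(p_j,\spn\Lambda)$ is bounded, then after translations in $\Lambda$ a subsequence of $K_j$ converges to a convex body $K$. Weak continuity gives $S_{F,K}=\mu$, and Lemma \ref{L32} gives (a).

Otherwise, along a subsequence this distance tends to infinity and $\sup_{K_j}|F-L|\to0$. Then (b) follows from Lemma \ref{L32} and Lemma \ref{L33} with $\lambda_j=L$.
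\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We use the Poincar\'e--Miranda form of the Brouwer degree \cite{Kul}: a continuous map of a box in $\R^d$ into $\R^d$ has a zero if, for each $i$, its $i$th component is negative on the lower $i$th face and positive on the upper one.

Suppose that, modulo $\Lambda$, the only solutions of \eqref{1.2} are $K^1,\dots,K^m$, where $0\le m\le k$.

\smallskip
\emph{Step 1: a cut for each energy level.} Choose linear coordinates $z_1,\dots,z_n$ in which $\Lambda=\mathbb Z^k\times\{0\}$. Let $s_i$ be the $i$th coordinate of $s$. For $1\le i\le m$ put
\[
c_i=J(h_{K^i}),\qquad I_i=\{i\},\qquad\beta_i=s_i(h_{K^i})+\tfrac12 .
\]
Put $\beta_i=0$ for $i>m$. If $k<n$, add to this list the value $c_0$, with $I_0=\{k+1,\dots,n\}$.

Let $c^1>\dots>c^l$ be the distinct values among the $c_i$; the case $l=0$ is allowed. Let $I^\alpha$ be the union of those $I_i$ for which $c_i=c^\alpha$. The sets $I^\alpha$ are pairwise disjoint. Fix $d>0$ smaller than half of every gap $c^\alpha-c^{\alpha+1}$. With $r_0$ and $a$ from Lemma \ref{L23}, define
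\[
N_\alpha=\big\{h:\ J(h)\ge a,\ |J(h)-c^\alpha|\le d,\ |s_i(h)-\beta_i|\le\tfrac14\text{ for all }i\in I^\alpha\big\}.
\]

No $N_\alpha$ contains a critical sequence. Indeed, in case (a) of Lemma \ref{L34} with the solution $K^i$, we would have $c_i=c^\alpha$, hence $i\in I^\alpha$, while $s_i(h_j)-\beta_i\to\frac12$ modulo $1$. In case (b) we would have $I_0\subset I^\alpha$, while $(s_{k+1},\dots,s_n)(h_j)$ is unbounded. Both are impossible in $N_\alpha$.

\smallskip
\emph{Step 2: two flows.} Apply Lemma \ref{L31} to the closed set $\bigcup_\alpha N_\alpha$, and call the resulting flow and constant $\xi_t$ and $\eps_0$. By (iii) there is $C_1>0$ such that each $s_i$ moves with speed at most $C_1$ under any flow given by that lemma. Put
\[
t_0=\frac1{4C_1},\qquad\delta=\min\Big\{d,\frac{\eps_0t_0}2\Big\}.
\]
By Lemma \ref{L34}, the closed set
\[
A=\{h:\ J(h)\ge a,\ |J(h)-c^\alpha|\ge\delta\text{ for all }\alpha\}
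\]
contains no critical sequence. Let $\eta_t$ and $\eps$ be its flow and constant.

Since $\inf F>0$, \eqref{2.3} gives $r_1>r_0$ such that $J(\iota(r_1,z))\le0$ for all $z$. Also $J(\iota(0,z))=0$, and $J(\iota(r,z))\le E:=n|M|r_1$ for $0\le r\le r_1$. Fix $T>E/\eps$.

\smallskip
\emph{Step 3: the degree argument.} Fix $R>\max_i|\beta_i|+C_1l(T+t_0)$. For $p=(r,z)$ in the box $[0,r_1]\times[-R,R]^n$, define successively
\[
h^0=\iota(p),\qquad g^\alpha=\eta_Th^{\alpha-1},\quad h^\alpha=\xi_{t_0}g^\alpha\quad(1\le\alpha\le l),\qquad g^{l+1}=\eta_Th^l .
\]
These depend continuously on $p$. Let $\Phi_0(p)=r(g^{l+1})-r_0$. For $i\in I^\alpha$ let $\Phi_i(p)=s_i(h^\alpha)-\beta_i$, and for the remaining $i\in\{1,\dots,n\}$ let $\Phi_i(p)=z_i$.

On the faces $r=0$ and $r=r_1$ both flows are stationary, so there $\Phi_0$ equals $-r_0$ and $r_1-r_0$, respectively. On the faces $z_i=\pm R$, the component $\Phi_i$ has the sign of $z_i$, by the choice of $R$. Hence $\Phi$ has a zero $p$, which we now fix.

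\smallskip
\emph{Step 4: the contradiction.} Since $r(g^{l+1})=r_0$ and $F$ is bounded, Lemma \ref{L23} gives $J(g^{l+1})\ge a$. So $a\le J\le E$ along the whole trajectory from $h^0$ to $g^{l+1}$. As $\eps T>E$, none of its $\eta$-segments stays in $A$.

We claim that $J(h^\alpha)\le c^\alpha-\delta$ for $1\le\alpha\le l$. Assume this for $\alpha-1$; nothing is assumed if $\alpha=1$. If $J(g^\alpha)\ge c^\alpha+\delta$, the segment from $h^{\alpha-1}$ to $g^\alpha$ would stay in $A$. Hence $J(g^\alpha)<c^\alpha+\delta$.

Now suppose that $J(h^\alpha)>c^\alpha-\delta$. Then $|J-c^\alpha|<\delta$ on the $\xi$-segment from $g^\alpha$ to $h^\alpha$. At the end of this segment $s_i=\beta_i$ for all $i\in I^\alpha$, and along it each $s_i$ changes by at most $\frac14$. So the segment lies in $N_\alpha$, and $J$ drops along it by at least $\eps_0t_0\ge2\delta$. This is impossible, and the claim is proved.

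It follows that the last segment, from $h^l$ to $g^{l+1}$, stays in $A$. This contradiction proves the theorem. \qed

\section{Growing and decaying data}

\subsection{A priori estimates}
Here $F$ is as in Theorem \ref{T2}. The main point is to exclude long bodies that reach from near the origin to a great distance.

\begin{lemma}\label{L41}
Suppose that \eqref{1.2} has no solution. Then along every critical sequence, $J(h_j)\to0$ if $L=\infty$, and $J(h_j)\to\infty$ if $L=0$.
\end{lemma}

\begin{proof}
Let $p_j$ be a point of $K_j=[h_j]$ farthest from the origin, and put $R_j=|p_j|$ and $\lambda_j=F(p_j)$. If $R_j$ had a bounded subsequence, Lemma \ref{L33} and weak continuity would produce a solution. So $R_j\to\infty$.

Put $\theta=\kappa/(32|\mu|)$, so that $\theta\le1/32$. Two points of the annulus $\theta R_j\le|x|\le R_j$ can be joined inside it by a path of length at most $CR_j$. The first condition in \eqref{1.3} therefore gives
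\begin{equation}\label{4.1}
C^{-1}\lambda_j\le F(x)\le C\lambda_j\qquad\text{for }\theta R_j\le|x|\le R_j .
\end{equation}
Here and below, positive constants $c$ and $C$ do not depend on $j$.

We claim that $K_j$ lies in this annulus for large $j$. Drop the index, and suppose that $y\in K$ and $|y|<\theta R$. Let $e=(p-y)/|p-y|$. If $x\in\partial K$ has an outer normal $u$ with $\langle u,e\rangle\ge4\theta$, then
\[
|x|\ge\langle x,u\rangle\ge\langle p,u\rangle\ge4\theta|p-y|-|y|\ge\theta R,
\]
and so $F(x)\le C\lambda$. By \eqref{3.3}, these normals contribute at least $\kappa/2-8\theta|\mu|=\kappa/4$ to $\int\langle u,e\rangle_+dS_{F,K}$. Thus \eqref{2.1} gives $\Hn(K|e^\perp)\ge c/\lambda$, and \eqref{2.2} gives
\begin{equation}\label{4.2}
|K|\ge cR/\lambda .
\end{equation}

For an upper bound, consider the cap $K'=K\cap\{x:\langle x,p\rangle\ge R^2/2\}$. It contains $p+\frac14(K-p)$, and $F\ge c\lambda$ on it by \eqref{4.1}. By \eqref{3.3}, the part of $\partial K$ in $K'$ has area at most $C/\lambda$. The flat base of $K'$ is covered by the projection of that part, so its area obeys the same bound. The isoperimetric inequality yields
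\begin{equation}\label{4.3}
|K|\le4^n|K'|\le C\lambda^{-n/(n-1)} .
\end{equation}
Together, \eqref{4.2} and \eqref{4.3} give $|p|^{n-1}F(p)\le C$. For large $j$ this contradicts \eqref{1.3}, which proves the claim.

By \eqref{4.1}, Lemma \ref{L33} now applies. It shows that the diameter of $K_j$ is at most $C\lambda_j^{-1/(n-1)}$, which is $o(R_j)$ by \eqref{1.3}. Since $|D\log F|\le C/R_j$ on $K_j$, we obtain $\sup_{K_j}|F/\lambda_j-1|\to0$. Hence
\[
J(h_{K_j})=\big((n-1)|M|+o(1)\big)\lambda_j^{-1/(n-1)} .
\]
As $\lambda_j\to L$, the conclusion follows from Lemma \ref{L32}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Suppose that there is no solution, and take $r_0$ and $a$ from Lemma \ref{L23}.

We first choose $r_1>r_0$. If $L=\infty$, then $\inf F>0$, so by \eqref{2.3} we can arrange that $J(\iota(r_1,z))\le0$ for all $z$. If $L=0$, pick a closed ball $B\subset M$ that misses the origin. By \eqref{1.3},
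\[
\frac{V_F(rM)}r\ge|B|\,r^{n-1}\min_{rB}F\to\infty\qquad\text{as }r\to\infty,
\]
so we can arrange that $J(\iota(r_1,0))\le0$.

Let $E=n|M|r_1$. By Lemma \ref{L41}, the set $\{a\le J\le E\}$ contains no critical sequence. Let $\eta_t$ and $\eps$ be its flow and constant from Lemma \ref{L31}, fix $T>E/\eps$, and put $\gamma(r,z)=\eta_T\iota(r,z)$. By \eqref{2.3} and (ii),
\begin{equation}\label{4.4}
J(\gamma(r,z))<a\qquad\text{for }0\le r\le r_1,\ z\in\R^n .
\end{equation}

If $L=0$, the path $r\mapsto\gamma(r,0)$ starts at size $0$ and ends at size $r_1$, by (i). So it passes through size $r_0$. Since $F$ is bounded, Lemma \ref{L23} contradicts \eqref{4.4}.

If $L=\infty$, take $R>C_0T$. By (i) and (iii), the map
\[
p\mapsto\big(r(\gamma(p))-r_0,\ s(\gamma(p))\big)
\]
satisfies the Poincar\'e--Miranda conditions on $[0,r_1]\times[-R,R]^n$. At a zero of this map, Lemma \ref{L23} again contradicts \eqref{4.4}. \qed

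\subsection{Regularity of solutions}
We use the following consequence of Caffarelli's theorems \cite{Caf1,Caf2}; its transfer to the sphere is carried out in \cite{BF} and \cite[Section 4.1]{FLX}. Let $K$ be a convex body with $dS_K=f\,du$, where $f$ lies between two positive constants. Then $\partial K$ is $C^1$ and strictly convex. If $f$ is continuous, then $h_K\in C^{1,\alpha}(\Sn)$ for all $\alpha\in(0,1)$. If $f\in C^\alpha(\Sn)$, then $h_K\in C^{2,\alpha}(\Sn)$.

\begin{proof}[Proof of Corollary \ref{C1}]
Spherical Lebesgue measure is a Minkowski measure. Let $K$ be any solution of \eqref{1.2} for it. Since $F$ lies between two positive constants on $K$, so does the density $f$ of $S_K$. Hence $K$ is strictly convex, $h_K$ is $C^1$, and
\[
f=1/F(\nabla h_K+h_Ku).
\]
This function is continuous, so $h_K\in C^{1,\alpha}$. Then $f\in C^\alpha$, so $h_K\in C^{2,\alpha}$. The equation $\det(\nabla^2h_K+h_KI)=f$ is now uniformly elliptic, and Schauder theory makes $h_K$ smooth. By \eqref{1.1}, the Gauss curvature of $\partial K$ is $F$.
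\end{proof}

\subsection{Sharpness of the hypotheses}
We close with two standard obstructions.

\begin{proposition}\label{P1}
Neither $F_1(x)=2+\tanh x_1$ nor $F_2(x)=(1+|x|^2)^{(1-n)/2}$ is the Gauss curvature of a closed convex hypersurface.
\end{proposition}

\begin{proof}
If $S_{F_1,K}=\mu$ for a Minkowski measure $\mu$, the divergence theorem gives
\[
0=\int u_1\,d\mu=\int_K\partial_1F_1\,dx>0,
\]
which is absurd. At a point $x$ of a closed convex hypersurface farthest from the origin, the Gauss curvature is at least $|x|^{1-n}$, and this exceeds $F_2(x)$.
\end{proof}

The function $F_1$ lies between two positive constants and is periodic in $n-1$ directions, but its two limits in the remaining direction differ. So Theorem \ref{T1} fails without a common limit. The function $F_2$ satisfies every hypothesis of Theorem \ref{T2}, except that $|x|^{n-1}F_2(x)$ tends to $1$ rather than to $\infty$.

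\end{document}
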